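# Cluster sizes and a second threshold in limited path percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In limited path percolation, two nodes communicate after damage only if their distance has grown by a factor of at most $a$. López *et al.* predicted that below a threshold $\tilde p_c$ a node communicates with $N^\delta$ others. We determine the exponent rigorously for random networks with given degrees, under random or targeted removal. It equals $\max\{\delta,\,1-\theta(1-\delta)\}$, where $\theta$ is an explicit index describing long chains. This proves the prediction for random removal and disproves it in a new phase of targeted removal. When no large hubs survive, we also find the whole distribution of cluster sizes on the polynomial scale, which is a power law of index $\max(\theta,1)$. For Erdős–Rényi networks with $a>1$, the largest cluster becomes of order $N$ at a second, explicit threshold strictly below $\tilde p_c$.

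---

Many communication, transport and social networks are useful because they join their nodes by short paths [1]. Their tolerance to damage is usually studied by percolation, which asks whether a giant component survives the removal of nodes or links [2]. The surviving paths, however, may be too long to be of use.

López, Parshani, Cohen, Carmi and Havlin [3] introduced limited path percolation (LPP) to describe this situation. Let $\ell_{ij}$ and $\ell'_{ij}$ be the distances before and after removal. For a given $a\ge1$, nodes $i$ and $j$ *communicate* if $\ell'_{ij}$ is finite and $\ell'_{ij}\le a\ell_{ij}$. The cluster size $S_a(i)$ is the number of nodes that communicate with $i$. From a tree approximation, supported by simulations, they predicted

$$S_a\sim N^\delta,\qquad \delta=a\,\frac{\ln\rho}{\ln\nu}\qquad(\delta<1). \tag{1}$$

Here $\nu$ and $\rho$ are the branching factors before and after removal, written $\kappa_o-1$ and $\kappa-1$ in Ref. [3]. If a random fraction $p$ of the links is kept, then $\rho=p\nu$, and $\delta=1$ gives $\tilde p_c=\nu^{(1-a)/a}$. For targeted removal in scale-free networks of infinite variance, they predicted polylogarithmic clusters for every finite $a$.

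Later work has treated weighted links [4] and the removal of whole shortest paths [5]. It is known rigorously that typical distances are asymptotic to $\ln N/\ln\nu$ [6], and that a percolated random network is again a random network with given degrees [7]. These results locate $\tilde p_c$ for a typical pair. They do not determine $S_a$ below $\tilde p_c$, where communicating pairs are polynomially rare. To our knowledge, Eq. (1) has remained the best description of that regime and has not been proved.

Equation (1) assigns the same original distance to every pair. But a node at the end of a long chain is far from almost everything. A surviving chain of length $t$ adds $t$ to both distances, and so leaves $(a-1)t$ extra steps for the rest of the path. About $N\mu^t$ nodes have such a chain, for a constant $\mu<1$ given below, and the extra steps multiply their reach by $\rho^{(a-1)t}$. The competition is measured by

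$$\theta=\frac{\ln(1/\mu)}{(a-1)\ln\rho}, \tag{2}$$

with $\theta=\infty$ if $a=1$ or $\mu=0$. Such chains are known to govern the diameter of sparse random graphs [8,9]. We adapt the chain weight from that work, together with the distinction between networks with and without nodes of degree one.

We first describe the result for Erdős–Rényi (ER) networks. We then state it for general random networks, apply it to scale-free networks and targeted removal, and give the proof.

For an ER network, $\nu=\langle k\rangle>1$ and $\rho=p\nu$, and we take $p>p_c=1/\nu$. Let $\xi<1$ solve $\xi=e^{-\nu(1-\xi)}$, and put $\mu_0=\nu\xi$. Then $\mu=p\mu_0$. For $p<\tilde p_c$ we show that a typical node of the giant component has $S_a=N^{\delta+o(1)}$, while

$$\max_i S_a(i)=N^{\min(1,\ \delta+1/\theta)+o(1)}. \tag{3}$$

When $\delta+1/\theta>1$, some nodes communicate with almost the whole giant component. With $A=\ln\nu$ and $B=\ln(\nu/\mu_0)$, the equation $\delta+1/\theta=1$ is quadratic in $\ln(p\nu)$, and its relevant root is

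$$\hat p_c(a)=\frac1\nu\exp\left[\frac{A+B-\sqrt{(A+B)^2-4AB/a}}{2}\right]. \tag{4}$$

For every $a>1$ we have $p_c<\hat p_c<\tilde p_c$. Thus the first cluster of order $N$ appears at $\hat p_c$, and such clusters become typical only at $\tilde p_c$.

For general networks we use the configuration model. Node $i$ has $k_i$ stubs, and the $\Lambda=\sum_ik_i$ stubs are paired uniformly to form $G$. A set $U$ of *retained* nodes is fixed before the pairing, and each link is *open* independently with probability $p$. The damaged network $H$ consists of the retained nodes and the open links between them. Removed nodes have $S_a=0$.

We assume that the fractions of nodes, and of retained nodes, of degree $k$ tend to $\Phi(k)$ and $r_k\Phi(k)$. We also assume $\Lambda/N\to\langle k\rangle=\sum_kk\Phi(k)\in(0,\infty)$. With $\pi_k=k\Phi(k)/\langle k\rangle$, we require

$$\nu_N\equiv\frac1\Lambda\sum_ik_i(k_i-1)\to\nu=\sum_k(k-1)\pi_k,$$

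$$\rho_N\equiv\frac p\Lambda\sum_{i\in U}k_i(k_i-1)\to\rho=p\sum_k(k-1)r_k\pi_k,$$

where $1<\rho<\infty$. We allow $\nu=\infty$, in which case $\delta=0$. Finally, either $\Phi(1)>0$ (case I) or there are no nodes of degree one (case II).

Let $\xi$ be the smallest root in $[0,1]$ of $\xi=\sum_k\pi_k\xi^{k-1}$. It is the probability that a stub of $G$ leads to a finite branch in the local limit. With $0^0=1$, define

$$\chi=p\sum_{k\ge2}(k-1)r_k\pi_k\,\xi^{k-2},\qquad
\mu=\begin{cases}\chi&\text{(case I)},\\ \chi\,\pi_2&\text{(case II)}.\end{cases} \tag{5}$$

We have $\chi<1$, since $\chi$ is at most the slope of the generating function at its smallest fixed point. In case II, $\xi=0$ and $\chi=pr_2\pi_2$. The extra factor $\pi_2$ appears because a chain cannot then end, so a remote node needs a chain on both sides.

Let $C$ be the largest component of $H$. Below, "whp" means with probability tending to one, and $o(\cdot)$ is understood in probability.

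**Theorem.** *Let $\delta<1$, and put $\beta=1-\theta(1-\delta)$ and $\Delta=\max(\delta,\beta)$. The following hold whp.*

*(a) All but $o(N)$ nodes of $C$ have $S_a(i)=N^{\Delta+o(1)}$. The average of $S_a$ over all nodes is also $N^{\Delta+o(1)}$.*

*(b) If $\beta>0$, at least $N^{\beta-o(1)}$ nodes have $S_a(i)=|C|-o(N)$.*

*(c) Suppose the retained nodes have degrees at most $N^{o(1)}$. For $\Delta<x<1$ put*

$$f(x)=1-\max(\theta,1)\,(x-\Delta).$$

*The number of nodes with $S_a(i)\ge N^x$ is $N^{f(x)+o(1)}$ if $f(x)>0$, and zero if $f(x)<0$. In particular, Eq. (3) holds. The lower bounds need no restriction on the degrees.*

The proof also recovers the known behavior for $\delta>1$, where all but $o(N)$ nodes of $C$ have $S_a=|C|-o(N)$. The theorem applies to simple graphs when $\nu<\infty$, and hence to ER networks [10].

For random removal, $\mu=p\mu_0$ with $\mu_0<1$. Thus $\mu\rho^{a-1}=\mu_0\rho^a/\nu<1$ whenever $\delta<1$. This gives $\theta>1$ and $\Delta=\delta$, which proves Eq. (1) for random removal. It includes scale-free networks, $\Phi(k)\propto k^{-\lambda}$ for $k\ge m$, with $\lambda>3$.

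Targeted removal behaves differently, because it lowers $\rho$ while sparing the chains. Suppose a fixed fraction of the nodes of highest degree is removed. The retained degrees are then bounded, so the whole theorem applies. The exponent $\Delta$ exceeds $\delta$ exactly when

$$1+\frac{\ln(1/\mu)}{\ln\rho}<a<\frac{\ln\nu}{\ln\rho}. \tag{6}$$

This interval is nonempty if $\rho<\mu\nu$. Inside it, Eq. (1) fails by a power of $N$.

For $m\le2$ and a fixed degree cutoff with $\rho>1$, this phase exists for $\lambda$ sufficiently close to 3 from above, since $\nu$ diverges there. For $2<\lambda\le3$ it extends to $a=\infty$, and the typical cluster has size $N^{1-\theta+o(1)}$ in place of the predicted polylogarithmic size. For $m\ge3$ we have $\mu=0$, and the phase is absent. The targeted simulations of Ref. [3] all used $m=3$. Table I collects the results.

We now prove the theorem. Put $M=\lceil\ln^2N\rceil$ and $R=\lceil\sqrt{\ln N}\,\rceil$.

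Given the stubs that it uses, $H$ is itself a configuration model, with limiting branching factor $\rho$ [7]. Hence $|C|=(\zeta+o(1))N$, where $\zeta>0$ is the survival probability of the branching process describing $H$ near a uniform node [11]. The fraction of nodes in components larger than a fixed $n$ converges to a limit that decreases to $\zeta$ as $n\to\infty$. So only $o(N)$ nodes outside $C$ lie in components larger than $M^2$.

We reveal $G$ one pairing at a time, together with the state of each new link. A node is *fresh* if it has not been reached or used as a starting point. Every exploration below has $o(N)$ pairings and starting points. Uniformly in the past, a pairing therefore reaches a fresh node of degree $k$ with probability $\pi_k+o(1)$. It reaches a fresh retained one through an open link with probability $pr_k\pi_k+o(1)$.

A *move* is a fixed rule that starts from an unpaired stub, makes a bounded number of pairings, and returns some unpaired stubs of the nodes reached. It returns nothing if it meets a node that is not fresh or has degree above a constant $K$. Its *mean* is the limiting expected number of stubs returned.

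The *plain move* makes one pairing and returns the other stubs of the node reached. The *open move* returns them only if the link is open and the node retained. As $K\to\infty$, their means increase to $\nu$ and $\rho$. A *round* applies a move to each stub of a set in turn, skipping stubs that have become paired.

**Lemma 1.** *Fix a move of mean $b$, and let $0<b'<b$.*

*(i) A round applied to $n=o(N)$ stubs leaves at least $b'n$ returned stubs unpaired, except with probability $O(e^{-cn})$ for some $c>0$.*

*(ii) Let $b'>1$, $g\to\infty$ and $b'^g=o(N)$. Started from a bounded set of stubs, $g$ rounds yield at least $b'^g$ stubs with probability at least $\sigma-o(1)$, where $\sigma$ is the survival probability of the limiting branching process. If surplus stubs are discarded, they use $O(b'^g)$ pairings.*

*Proof.* Each of the $O(n)$ pairings of a round hits a waiting or returned stub with conditional probability $O(n/N)=o(1)$. For any fixed $\epsilon>0$, Azuma's inequality bounds the number of such losses by $\epsilon n$, except with exponentially small probability. The moves performed have bounded outputs with conditional mean $b+o(1)$. A second application of the inequality gives (i).

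For fixed $g_0$, the first $g_0$ rounds converge in law to the branching process. By the Kesten–Stigum theorem, its generation $g_0$ has size at least $b'^{g_0}$ with probability tending to $\sigma$ as $g_0\to\infty$. By (i), the later rounds fail with total probability $O\big(\sum_{g\ge g_0}e^{-cb'^g}\big)$, which tends to zero with $g_0$. ∎

As $K\to\infty$, $\sigma$ tends to $1-\xi$ for plain moves from one stub. For open moves from a uniform node it tends to $\zeta$, counting removed nodes and nodes of degree above $K$ as failures.

A *probe* is the exploration in (ii) with the least $g$ such that $b'^g\ge M^3$. It uses plain moves unless stated otherwise, and it *succeeds* if it finds more than $M^2$ nodes. It makes polylogarithmically many pairings and stays within distance $R$ of its starting node.

Let $\tau(i)$ be the least radius at which the ball around $i$ in $G$ has more than $M^2$ nodes. Define $\tau'(i)$ in the same way for $H$. The next lemma is the standard step in diameter estimates [8,9].

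**Lemma 2.** *Fix $\eta>0$. Whp, all $i,j$ with $\tau(i),\tau(j)\le M$ satisfy*

$$\ell_{ij}\le\tau(i)+\tau(j)+(1/\ln\nu+\eta)\ln N.$$

*The same holds with $\ell',\tau',\rho$ in place of $\ell,\tau,\nu$.*

*Proof.* Search breadth first from $i$, for at most $M$ levels, until the current level has $M$ unpaired stubs. If $\tau(i)\le M$, this happens before level $\tau(i)$, since otherwise that ball would have at most $M^2$ nodes. Do the same from $j$. If the two explorations ever meet, now or below, we are done.

Choose $K$ and $b'>1$, smaller than the mean of the plain move, with $1/\ln b'<1/\ln\nu+\eta/2$. By Lemma 1(i), each set of $M$ stubs grows to $M\sqrt N$ stubs in $\lceil\ln N/(2\ln b')\rceil$ rounds, except with probability $e^{-\Omega(M)}$. Now pair the stubs of the first set. The probability that none meets the second set is at most

$$(1-M\sqrt N/\Lambda)^{M\sqrt N/2}=e^{-\Omega(M^2)}.$$

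A union bound over $i,j$ completes the proof. We used only convergence of the degree distribution and its mean, so the argument also applies to $H$. ∎

We next derive the upper bounds. Define the *delay* $T(i)=\max\{0,\tau(i)-R-1\}$. If $T(j)\ge t\ge1$, every probe started within distance $t$ of $j$ fails.

Fix a small $\eta>0$. Put $\hat\chi=\chi+\eta$. Put $\hat\pi=1$ in case I and $\hat\pi=\pi_2+\eta$ in case II. Finally, put

$$\hat\mu=\hat\chi\hat\pi,\qquad t_*=\left\lceil\frac{(1+2\eta)\ln N}{\ln(1/\hat\mu)}\right\rceil,$$

and let $\hat\theta$ be given by Eq. (2) with $\hat\mu$ in place of $\mu$. Then $\hat\mu\to\mu$ and $\hat\theta\to\theta$ as $\eta\to0$.

**Lemma 3.** *There is a function $0<\psi(k)\le1$ satisfying, for large $N$,*

$$\frac p\Lambda\sum_{v\in U}k_v(k_v-1)\psi(k_v)\le\hat\chi, \tag{7}$$

*with the following property. Condition on the presence in $H$ of a tree $\Gamma$ with $O(\ln N)$ links and specified stubs. Let $j_1,\dots,j_n$ be leaves of $\Gamma$, with $n$ fixed, and let $1\le t_\alpha\le t_*$. Let $W$ be a set of nodes of degree two in $\Gamma$, each within distance $t_\alpha$ of some $j_\alpha$ along $\Gamma$. Then*

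$$P\big(T(j_\alpha)\ge t_\alpha\text{ for all }\alpha\,\big|\,\Gamma\big)\le N^{n\eta+o(1)}\;\hat\pi^{\,t_1+\dots+t_n}\prod_{v\in W}\psi(k_v).$$

*Proof.* Take $\psi(k)=(\xi+2\eta')^{\min(k-2,K')}$. Since $\rho_N\to\rho<\infty$, dominated convergence gives Eq. (7) for small $\eta'<\eta/2$ and large $K'$. Choose $K$ so that a probe fails with conditional probability at most $\xi+\eta'$.

We perform a list of tasks in a fixed order. At each $v\in W$, reserve $\min(k_v-2,K')$ stubs outside $\Gamma$. Each of these defines a task, which is to run a probe from it.

In case II, also reserve one stub outside $\Gamma$ at each $j_\alpha$. Its task is a walk of $t_\alpha$ steps, each of which pairs the current stub. If the step reaches a fresh node of degree two, the other stub of that node becomes current. If it reaches a node with at least two further unpaired, unreserved stubs, one becomes current and is reserved, and another is probed.

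An *accident* is a pairing that hits a reserved stub, or a walk step to which neither alternative applies. The latter requires a non-fresh node with at most two available stubs. The whole procedure makes polylogarithmically many pairings. So each task has an accident with conditional probability at most $N^{-1+o(1)}$. We abandon a task at its first accident, and skip a task whose reserved stub has been hit.

Let $w$ bound the conditional probability that a task is completed with no successful probe. For a single probe we may take $w=\xi+\eta'$. For a walk we may take $w=\hat\pi^{t_\alpha}$, because $\xi=0$ and each step contributes at most $\pi_2+\eta'+o(1)$.

Each accident abandons one task and causes at most one other to be skipped. Hence at least half of the uncompleted tasks are abandoned. Summing over the possible sets of abandoned and skipped tasks gives

$$P(\text{no probe succeeds}\mid\Gamma)\le\prod_{\text{tasks}}\big(w+N^{-1/2+o(1)}\big).$$

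For a single probe, the factor is at most $\xi+2\eta'$. In case II we have $\hat\chi\le\hat\pi$, so $\hat\pi^{t_\alpha}\ge\hat\mu^{t_*/2}\ge N^{-1/2-\eta-o(1)}$. The factor for a walk is therefore at most $N^{\eta+o(1)}\hat\pi^{t_\alpha}$. The event in the lemma forces all probes to fail, which proves the bound. ∎

A specified set of $e=O(\ln N)$ disjoint stub pairs consists of open links with probability $(1+o(1))(p/\Lambda)^e$. When summing over embeddings of a rooted tree in $H$, we charge each non-root node for the link to its parent. A leaf then contributes at most 1. A node of degree two in the tree contributes at most $\rho_N$, or $\hat\chi$ if it carries the weight $\psi$. Note that $\rho_N^e=N^{o(1)}\rho^e$.

Consider paths in $H$ of length $s=O(\ln N)$ whose ends have delays at least $u$ and $t$, where $u,t\le t_*$ and $u+t\le s$. Apply Lemma 3 with $W$ the inner nodes within distance $u$ of the first end or $t$ of the second. The first end contributes $\Lambda$. The expected number of such paths is thus at most

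$$N^{1+n\eta+o(1)}\,\hat\mu^{u+t}\rho^{s-u-t}, \tag{8}$$

where $n\le2$ counts the nonzero numbers among $u,t$.

Let $V$ be the set of nodes whose component in $H$ has more than $M^2$ nodes. Nodes outside $V$ have $S_a\le M^2$. If $i\in V$ and $T(i)\ge u\ge1$, the ball of radius $u$ does not exhaust this component, so a path of length $u$ in $H$ starts at $i$. Use Eq. (8) with $s=u$, $t=0$, and Markov's inequality. Whp no node of $V$ has delay $t_*$ or more, and

$$\#\{i\in V:T(i)\ge u\}\le N^{1+2\eta}\hat\mu^u\qquad(0\le u\le t_*). \tag{9}$$

Lemma 2 now applies throughout $V$. Every communicating pair in $V$ satisfies

$$\ell'_{ij}\le a\,[T(i)+T(j)+L],\qquad L=(1/\ln\nu+\eta)\ln N. \tag{10}$$

Here $\rho^{aL}=N^{\delta+O(\eta)}$, with an implied constant depending only on $a$ and $\rho$.

Divide the communicating pairs into polylogarithmically many classes according to $u=T(i)$, $t=T(j)$ and $s=\ell'_{ij}$. Write $\hat\mu^{u+t}=N^{-y}$. Whp the following bounds hold for all classes.

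- By Eq. (9), a class has at most $N^{2-y+4\eta}$ pairs.
- If $s\ge u+t$, Eqs. (8) and (10) bound it by $N^{1+\delta+y/\hat\theta-y+O(\eta)}$.
- If $s<u+t$, lower $u$ and $t$ until their sum is $s$. Equation (8) then bounds it by $N^{1+3\eta}$.

Since

$$\max_{y\ge0}\big[\min(1,\delta+y/\theta)-y\big]=\max\{\delta,\,1-\theta(1-\delta)\}=\Delta\ge0,$$

letting $\eta\to0$ gives

$$\sum_iS_a(i)\le N^{1+\Delta+o(1)}. \tag{11}$$

By Markov's inequality, this proves the upper bounds in (a), and those in (c) when $\theta\le1$.

For $\theta>1$, part (c) needs a bound for each individual node. Assume that retained degrees are at most $N^{o(1)}$. Let $Y_{s,t}(v)$ count the nodes $j$ with $\ell'_{vj}=s$ and $T(j)\ge t$. We claim that whp, for all $v$, all $s=O(\ln N)$ and all $t\le t_*$,

$$Y_{s,t}(v)\le N^{2\eta}Z,\qquad Z=\max\{1,\hat\mu^t\rho^{s-t}\}. \tag{12}$$

Any $n$ distinct nodes counted by $Y=Y_{s,t}(v)$ are the leaves of a subtree of a breadth-first tree of $H$ rooted at $v$. For fixed $n$, this subtree has polylogarithmically many possible shapes. Build it from $n$ paths, the $\alpha$-th running from the part already built to $j_\alpha$. Their lengths satisfy $s_\alpha\le s$.

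Let $W$ contain the inner nodes of the $\alpha$-th path that are within distance $t$ of $j_\alpha$ and are not branch points. The root and the at most $n$ branch points contribute $N^{o(1)}$, by the degree assumption. Lemma 3 therefore gives, after summing over shapes,

$$E[Y(Y-1)\cdots(Y-n+1)]\le N^{n\eta+o(1)}\max_{s_1,\dots,s_n\le s}\prod_{\alpha=1}^n\hat\pi^{\,t}\hat\chi^{\min(t,s_\alpha)}\rho^{\max(0,s_\alpha-t)}.$$

Each factor of the product is at most $Z$. Thus Eq. (12) fails for given $v,s,t$ with probability at most $N^{-n\eta+o(1)}$. Taking $n>2/\eta$ proves the claim.

Now let $i\in V$ have delay $u$. Its ball of radius $u$ in $H$ has at most $M^2$ nodes. Suppose a node $j$ of delay $t$ outside this ball communicates with $i$. By Eq. (10), $j$ is within distance $(a-1)u+at+aL$ in $H$ of a node of the ball. Equation (12) gives

$$S_a(i)\le N^{\delta+O(\eta)}\rho^{(a-1)u}\max_{t\ge0}\big(\hat\mu\rho^{a-1}\big)^t=N^{\delta+O(\eta)}\hat\mu^{-u/\hat\theta},$$

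since $\hat\theta>1$ for small $\eta$. If $a=1$, no node reaches $N^x$ for $x>\delta$. Otherwise, Eq. (9) bounds the number of nodes with $S_a\ge N^x$ by

$$N^{1+2\eta-\hat\theta(x-\delta-O(\eta))}.$$

Letting $\eta\to0$ completes the upper bounds.

We turn to the lower bounds. When $\theta<\infty$, we build chains using a *block move* of length $h$. In case II, $h=1$ and this is the open move restricted to nodes of degree two. Its mean is $\chi$. A *filler move* is the plain move restricted to nodes of degree two, and has mean $\pi_2$.

In case I, the block move reveals all of the first $h$ generations below a stub. It requires that exactly one node of generation $h$ have degree at least two, and that the path to it consist of open links and retained nodes. It then pairs all but the last of the remaining stubs of that node, requires them to reach nodes of degree one, and returns the last stub. As $K\to\infty$, its mean increases to

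$$\Big(p\sum_{k\ge2}r_k\pi_k\pi_1^{k-2}\Big)\prod_{g=1}^{h-1}\chi_g.$$

Here $\chi_g$ is $\chi$ with $\xi$ replaced by the probability that a branch has at most $g$ generations. All the factors lie in $(0,\chi]$, and $\chi_g\to\chi$. So the mean is at most $\chi^h$, and its $h$-th root is arbitrarily close to $\chi$ for large $h$ and $K$.

Let $u$ and $t$ be multiples of $h$. A *tail* of length $u$ begins at a node of degree one in case I. In case II it begins at one stub of a node of degree two and makes $u$ filler moves. In both cases it then makes $u/h$ block moves. Its *tip* is the first path node of the first block, and its *exit* is the stub finally returned.

A *reverse tail* of length $t$ starts from a stub and makes $t/h$ block moves. It then pairs the returned stub with a fresh node of degree one in case I, or makes $t$ filler moves in case II. Its tip is the last path node of the last block.

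**Lemma 4.** *Let $\delta<1$, $0\le y<1$ and $z\ge0$, with $y=z=0$ if $\theta=\infty$. Suppose that*

$$w\equiv\min\{1,\ \delta+(y+z)/\theta\}>z.$$

*For every $\epsilon>0$, whp at least $N^{1-y-\epsilon}$ nodes have $S_a\ge N^{w-z-\epsilon}$. If $y=0$, all but $o(N)$ nodes of $C$ do.*

*Proof.* Fix small constants with $0<\eta\le\gamma/5$. Choose integers $u,t,s,D$ such that, up to constant factors,

$$\mu^u=N^{-y},\qquad\mu^t=N^{-z},\qquad\rho^s=N^{w-\gamma},\qquad\nu^D=N^{1-\gamma/2}.$$

Take $u=0$ if $y=0$, $t=0$ if $z=0$, and $D=0$ if $\nu=\infty$. For large $N$,

$$a(u+t+D)-(u+s+t)\ge\frac{\gamma\ln N}{2\ln\rho}-O(1)>0. \tag{13}$$

A *string* consists of a tail of length $u$ with tip $i$, then $s$ successive open moves, then a reverse tail of length $t$ with tip $j$. Each move starts from one stub returned by its predecessor, and all nodes are distinct. If $u=0$, the string starts at a retained node $i$ of degree at most $K$. If $t=0$, $j$ is the last node reached. We call the initial tail or node its *origin*.

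A string is a tree of size $O(\ln N)$, and its path from $i$ to $j$ lies in $H$ and has length at most $u+s+t$. Call a stub of the string *free* if it is not paired within the string. Every free stub is at distance at least $u-1$ from $i$, and at least $t$ from $j$, along the string.

A *shortcut* is a path of at most $D$ links that joins two free stubs and has its inner nodes outside the string. Suppose there is no shortcut. A shortest path from $i$ to $j$ in $G$ either follows the string, or leaves it and has length at least $u+t+D$. In both cases $i$ and $j$ communicate, by Eq. (13).

Multiplying the means of the moves bounds the expected number of strings by $N^{1+o(1)}\mu^{u+t}\rho^s$. Given a string, the other stubs are paired uniformly. The expected number of its shortcuts is therefore at most

$$O(\ln^2N)\sum_{d=1}^{D}\frac{\nu_N^{d-1}}{\Lambda}\le N^{-\gamma/2+o(1)}.$$

Put $Q=N^{-\eta}\rho^s\mu^t$, a positive power of $N$. Call an origin *spoiled* if more than $Q/2$ of its strings have shortcuts. By Markov's inequality, whp the number of spoiled origins is at most

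$$N^{1-y-\gamma/2+\eta+o(1)}. \tag{14}$$

Call an origin *good* if its strings have at least $Q$ distinct tips $j$. A good unspoiled origin has $S_a(i)\ge Q/2$, so it remains to count good origins.

Choose $h$ and $K$ large. Starting from an unpaired stub, run $s$ rounds of open moves by Lemma 1(ii), and then the rounds of a reverse tail by Lemma 1(i). The means per unit length are arbitrarily close to $\rho$ and $\mu$, and $s,t=O(\ln N)$. So this exploration finds $Q$ distinct tips with probability bounded away from zero. It uses at most $N^{1-\gamma+o(1)}$ pairings.

If $y=0$, start instead from a uniform node. It is good with probability at least $\zeta-\eta$ for large $K$. The spoiled nodes, and the good nodes outside $C$, number $o(N)$. As $\eta$ is arbitrary, the last assertion follows.

If $y>0$, first grow tails simultaneously from $N^{1-\eta/2}$ starting nodes. By Lemma 1(i), whp this produces at least $N^{1-y-\eta}$ disjoint tails with unpaired exits. Sample $\lceil\ln N\rceil$ of them uniformly, and explore from their exits in turn. Whp the samples are distinct and no sampled exit is hit before its turn. Each exploration succeeds with conditional probability bounded away from zero, so whp the sample contains a good tail.

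If fewer than a fraction $1/M$ of these tails were good, the sample would contain a good one with probability only $O(1/\ln N)$. Hence whp at least $N^{1-y-\eta}/M$ of them are good. This far exceeds the bound in Eq. (14). The tails have distinct tips, so taking $\gamma$ small proves the lemma. ∎

For (a), take $y=0$ in Lemma 4. The choice $z=0$ gives the exponent $\delta$. When $\beta>0$, the choice $z=\theta(1-\delta)$ gives $\beta$. If $\Delta=0$, the lower bound is trivial.

For (c), take $x'$ slightly larger than $x$. If $\theta>1$, use $y=\theta(x'-\delta)$ and $z=0$. If $\theta\le1$, use $y=x'-\Delta$ and $z=1-x'$, for which $w=1$. In both cases $w-z=x'$ and $1-y=f(x')$. Letting $x'\to x$ completes (a) and (c).

To prove (b), choose $\theta(1-\delta)<y<1$, and take $u$ and $D$ as in Lemma 4. Now call a tail good if the node carrying its exit has $\tau'\le R$. The same sampling argument, using probes made of open moves, gives at least $N^{1-y-\eta}/M$ disjoint good tails whp. Such probes also show that all but $o(N)$ nodes $j\in C$ have $\tau'(j)\le R$. By Lemma 2 for $H$, these nodes and the tip $i$ of any good tail satisfy

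$$\ell'_{ij}\le u+(1/\ln\rho+\eta)\ln N. \tag{15}$$

Given a tail, consider the nodes reachable from its free stubs by paths outside it of at most $D$ links. Their expected number is at most $N^{1-\gamma/2+o(1)}$. The expected number of tails is at most $N^{1-y+o(1)}$. Thus whp at most $N^{1-y-\gamma/4+o(1)}$ tails reach more than $N^{1-\gamma/4}$ nodes in this way, which is a negligible part of the good tails.

For each remaining good tail, $\ell_{ij}\ge u+D$ for all but $o(N)$ nodes $j$. Since $\delta+y/\theta>1$, the right side of Eq. (15) is less than $a(u+D)$ for small $\gamma$ and $\eta$. Hence $S_a(i)=|C|-o(N)$. Letting $y$ decrease to $\theta(1-\delta)$ proves (b). For $\delta>1$, the same argument works with $u=0$ and a single node in place of the tail. ∎

In summary, LPP below $\tilde p_c$ is governed by two numbers, the tree exponent $\delta$ and the chain index $\theta$. Chains broaden the distribution of cluster sizes and lower the threshold for the largest cluster. Under targeted removal they can also change the size of a typical cluster.

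As an illustration, take the example of Ref. [3], an ER network with $\langle k\rangle=3$ and $a=1.5$. There $\tilde p_c\approx0.69$, while Eq. (4) gives $\hat p_c\approx0.62$. At $p=0.65$ a typical node of the giant component reaches about $N^{0.91}$ others, yet about $N^{0.43}$ nodes reach almost all of it.

For a scale-free example, take $\lambda=2.5$ and $m=2$, and remove all nodes of degree above 10. Then $\rho\approx1.88$, $\mu\approx0.048$ and $\theta\approx4.82/(a-1)$. The largest cluster has about $N^{0.41}$ nodes at $a=3$, and a typical cluster has about $N^{0.46}$ nodes at $a=10$. Both were predicted to be polylogarithmic. These numbers are evaluations of the asymptotic formulas.

We have not determined the scaling function at $\delta=1$, the logarithmic corrections when $\Delta=0$, or the exact largest cluster when hubs of polynomial degree survive. Random removal with $\rho=\infty$ is also outside the theorem.

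**Table I.** Cluster sizes for $\delta<1$ and $\rho>1$ in ER and scale-free (SF) networks. The last two columns are proved here, up to factors $N^{o(1)}$.

| Network and removal | Predicted in Ref. [3] | Typical cluster | Largest cluster |
|---|---|---|---|
| ER, random | $N^\delta$ | $N^\delta$ | $N^{\min(1,\delta+1/\theta)}$ |
| SF, $\lambda>3$, random | $N^\delta$ | $N^\delta$ | at least $N^{\min(1,\delta+1/\theta)}$ |
| SF, $\lambda>3$, targeted, $m\le2$ | $N^\delta$ | $N^{\max(\delta,\,1-\theta(1-\delta))}$ | $N^{\min(1,\delta+1/\theta)}$ |
| SF, $2<\lambda<3$, targeted, $m\le2$ | polylogarithmic | $N^{\max(0,\,1-\theta)}$ | $N^{\min(1,1/\theta)}$ |
| SF, $\lambda>3$, targeted, $m\ge3$ | $N^\delta$ | $N^\delta$ | $N^\delta$ |
| SF, $2<\lambda<3$, targeted, $m\ge3$ | polylogarithmic | $N^{o(1)}$ | $N^{o(1)}$ |

---

[1] R. Albert and A.-L. Barabási, Rev. Mod. Phys. **74**, 47 (2002).

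[2] R. Cohen, K. Erez, D. ben-Avraham, and S. Havlin, Phys. Rev. Lett. **85**, 4626 (2000); **86**, 3682 (2001). D. S. Callaway, M. E. J. Newman, S. H. Strogatz, and D. J. Watts, Phys. Rev. Lett. **85**, 5468 (2000).

[3] E. López, R. Parshani, R. Cohen, S. Carmi, and S. Havlin, Phys. Rev. Lett. **99**, 188701 (2007); arXiv:cond-mat/0702691.

[4] E. López and L. A. Braunstein, EPL **97**, 66001 (2012).

[5] M. Kim and F. Radicchi, *Shortest-path percolation on random networks*, arXiv:2402.06753 (2024).

[6] R. van der Hofstad, G. Hooghiemstra, and P. Van Mieghem, Random Struct. Algorithms **27**, 76 (2005).

[7] N. Fountoulakis, Internet Math. **4**, 329 (2007); S. Janson, Electron. J. Probab. **14**, 86 (2009). By symmetry, the stubs used by $H$ are uniformly paired, given their set. The limiting degree law of a retained node is a binomial thinning with probability $p\sum_kr_k\pi_k$, which gives the branching factor $\rho$.

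[8] D. Fernholz and V. Ramachandran, Random Struct. Algorithms **31**, 482 (2007).

[9] B. Bollobás, S. Janson, and O. Riordan, Random Struct. Algorithms **31**, 3 (2007); O. Riordan and N. Wormald, Combin. Probab. Comput. **19**, 835 (2010); R. van der Hofstad, G. Hooghiemstra, and D. Znamenski, Internet Math. **4**, 113 (2007).

[10] If $\Lambda$ is of order $N$ and $\sum_ik_i^2=O(N)$, the configuration model is simple with probability bounded away from zero: S. Janson, Combin. Probab. Comput. **18**, 205 (2009). Statements that hold whp therefore transfer to the uniform simple graph with the same degrees. An ER network has this law given its degrees, which satisfy our assumptions in probability and have maximum $O(\ln N)$. For $\nu=\infty$ our statements concern the configuration multigraph. When only nodes are removed, erasing loops and repeated links changes no distance.

[11] M. Molloy and B. Reed, Combin. Probab. Comput. **7**, 295 (1998); B. Bollobás and O. Riordan, J. Combin. Theory Ser. B **113**, 236 (2015). The version used here assumes convergence of the degree distribution and its mean, and positive limiting mass on degrees at least three. It states that the fraction of nodes in the largest component converges in probability to the survival probability of the local branching process.
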